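\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Js}{J_{\rm s}}
\newcommand{\Jm}{J_{\rm m}}
\newcommand{\Jl}{J_{\rm l}}
\newcommand{\Cs}{C_{\rm s}}
\newcommand{\Cm}{C_{\rm m}}
\newcommand{\Cl}{C_{\rm l}}
\newcommand{\Tg}{T_{\rm g}}
\newcommand{\YMO}{Y$_2$Mo$_2$O$_7$}

\begin{document}

\title{Exact conditions for spin freezing by local lattice disorder
in models of the pyrochlore Y$_2$Mo$_2$O$_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin-glass transition in \YMO{} is commonly attributed to the spread
in exchange caused by two-in/two-out displacements of the Mo ions. We test
this idea exactly for Ising spins on the three-dimensional lattice, with
an arbitrary displacement pattern. The freezing temperature is set by the
curvature $\Delta=2\Jm-\Js-\Jl$ of the exchange on the short, medium and
long bonds, and not by its spread. If $\Delta\le0$, as for the Ising
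models proposed for this material, the spins do not freeze at any
temperature. If $\Delta>0$ and the bonds are antiferromagnetic, then
$0.55\Delta\le\Tg\le2.89\Delta$. When the long bond is ferromagnetic, the
displacements can amplify a weak residual disorder $\delta$ into a $\Tg$
of order $|\Jl|/\ln(|\Jl|/\delta)$. We also obtain a complete criterion for
the spin-glass instability of Heisenberg spins on a tree of tetrahedra.
\end{abstract}

\maketitle

A spin glass (SG) is expected to form only when magnetic interactions are
both frustrated and random. The pyrochlore \YMO{} has long been a test of
this expectation, since it is chemically well ordered and yet has a
conventional SG transition at $\Tg=22.5$~K~\cite{Gingras97}. Using
x-ray-absorption fine structure (XAFS), Booth {\it et al.}~\cite{Booth00}
found a static variance of 0.026(5)~\AA$^2$ in the Mo-Mo distance and
proposed that this disorder nucleates the SG. They also noted that the
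implied 5\% spread in the exchange $J$ falls short of the 20--25\% required
by the Ising mean-field theory of Sherrington and Southern~\cite{SS75}.
Later studies of independent random bonds found that $\Tg$ is proportional
to the spread~\cite{Saunders07,Andreanov10}, and that weak disorder gives
too small a value~\cite{Tam10} unless spin-lattice coupling is
added~\cite{Shinaoka11}.

The bonds in \YMO{} are not independent, however. Pair-distribution
data indicate that two Mo ions move into each tetrahedron and two move
out, giving one short, four medium and one long bond~\cite{Thygesen17}.
Two microscopic models have been built on this structure. Smerald and
Jackeli (SJ)~\cite{Smerald19} derived an Ising model from the spin-orbit
doublet of Mo$^{4+}$, simulated it, and left open whether additional
disorder turns it into a SG. Mitsumoto, Hotta and Yoshino
(MHY)~\cite{MHY20} used Heisenberg spins and found a joint freezing of
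spins and lattice in simulations. A frozen two-in/two-out pattern has
generally been supposed to act like ordinary random
bonds~\cite{Thygesen17,MHY20}, although simulations of ice-like cation
disorder show that correlated bonds can behave
differently~\cite{Banks12}. We show below that this supposition is false
for Ising spins. The pattern alone freezes them only if the exchange is a
concave function of the distortion, and we bound $\Tg$ from both sides when
it is concave and antiferromagnetic. We then determine how the pattern
responds to further disorder, and treat Heisenberg spins on a tree.

We consider spins $S_i=\pm1$ on a periodic pyrochlore lattice of $N$ sites,
with $H=\sum_{\langle ij\rangle}J_{ij}S_iS_j$ and $k_B=1$. Each ion moves
into one of its two tetrahedra and out of the other. The pattern obeys the
two-in/two-out rule and is otherwise arbitrary. In a given tetrahedron we
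label the inward ions 1,2 and the outward ions 3,4, so that its energy is
\begin{equation}
E=\Js S_1S_2+\Jl S_3S_4+\Jm(S_1+S_2)(S_3+S_4).
\label{energy}
\end{equation}
We assume $\Jm\ge0$, and we may take $\Js\ge\Jl$ by exchanging ``in'' and
``out'' if necessary. The curvature of the exchange is
\begin{equation}
\Delta=2\Jm-\Js-\Jl .
\end{equation}
We call the system {\it paramagnetic} if $|\langle S_iS_j\rangle|$ decays
exponentially with distance, uniformly in $N$. The SG susceptibility
$\chi_{\rm SG}=N^{-1}\sum_{ij}\langle S_iS_j\rangle^2$ is then bounded,
and there is neither magnetic nor Edwards-Anderson order. We define $\Tg$
as the supremum of the temperatures at which the system is not
paramagnetic, or zero if there are none.

Our first tool is a decomposition of the spins into strings. Such
decompositions underlie the loop algorithm~\cite{Evertz93} and Otsuka's
algorithm for clean spin ice~\cite{Otsuka14}. The signed pairings and
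inequalities that we use are those of Cai {\it et al.}~\cite{Cai18} for the
eight-vertex model, applied here to odd as well as even states. The
Boltzmann factor is a product of weights $w$, one for each tetrahedron. Up
to overall reversal a tetrahedron has eight states, of which four are even
and four are odd according to the sign of $S_1S_2S_3S_4$. Define the
{\it slack} of either class as the sum of its four weights minus twice the
largest. Then {\it the system is paramagnetic if all weights and slacks
lie between two positive constants.}

To see this, choose $\eta>0$ no larger than any weight or half of any
slack, and subtract it from all eight weights. In each class, no remaining
weight exceeds the sum of the other three. Lay these four weights end to
end as arcs of a circle, and let $\rho_{kl}=\rho_{lk}$ be the length of
the part of arc $k$ that lies opposite arc $l$. No arc exceeds a
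semicircle, so $\rho_{kk}=0$ and $w_k=\eta+\sum_{l\ne k}\rho_{kl}$. Two
states of the same class differ by the reversal of two spins. They are
therefore the only states compatible with a certain division of the four
spins into two linked pairs, each with a prescribed relative sign. Thus $w$
is a non-negative combination of such pairing constraints and an ``empty''
term $\eta$ that constrains nothing.

Expanding the product of weights gives a joint probability distribution for
spins and links. Each site has at most two links, so the clusters are
unbranched strings or loops. Given the links, each cluster can be reversed
at no cost, and $|\langle S_iS_j\rangle|$ is at most the probability that
$i$ and $j$ share a cluster. Given the spins, the tetrahedra choose their
terms independently, and each is empty with probability at least
$\eta/w_{\max}$. A string followed from $i$, in either of two directions,
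stops at the first empty tetrahedron. If $r$ tetrahedra are needed to
reach $j$, then
\begin{equation}
|\langle S_iS_j\rangle|\le2(1-\eta/w_{\max})^r .
\label{decay}
\end{equation}
The same argument gives exponential decay for two bounded functions, each
defined on one tetrahedron and odd under spin reversal. One reverses all
clusters that meet the first tetrahedron.

The weights for Eq.~(\ref{energy}) are listed in Table~\ref{weights}. Two
known limits provide a check. The undistorted lattice has $a=c$ and $z=y$,
so it is paramagnetic at every $T>0$, in agreement with the theorem of
Heilmann and Lieb~\cite{Heilmann72}. A pattern polarized along [001], with
all couplings sent to infinity at fixed $\Delta>0$, is Slater's model of
KH$_2$PO$_4$. Its transition is known to occur at exactly
$T=2\Delta/\ln2$~\cite{Nagle69}, which is where the even slack vanishes.

We now turn to an arbitrary pattern. The odd weights are $z,z,y,y$, so
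their slack is $2y>0$ however large the distortion. The even weights are
$1,1,c,d$ with $d\le c$, so their slack is positive whenever $c<2+d$. Hence
\begin{equation}
\Tg=0\quad(\Delta\le0),\qquad\qquad
\Tg\le2\Delta/\ln2\quad(\Delta>0).
\label{main}
\end{equation}
Neither statement involves the spread $\Js-\Jl$, which may be arbitrarily
large compared with $T$ and may change the sign of the long bond. Notice
also that the constants in Eq.~(\ref{decay}) do not depend on the pattern.
The bound on $\langle S_iS_j\rangle^2$ therefore survives an average over
any distribution of patterns, including one that is in thermal equilibrium
with the spins.

For antiferromagnetic bonds ($\Jl\ge0$) the condition $\Delta>0$ is also
sufficient for freezing. Let $\tau_i=+1$ if ion $i$ moves into its
upward-pointing tetrahedron and $\tau_i=-1$ otherwise, and put
$s_i=\tau_iS_i$. State $c$ is the ``aligned'' state, in which all four
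$s_i$ are equal. Normalize its weight to 1. Each of the other seven weights
$w_k$ is then at most $e^{-2\Delta/T}$, so their sum $X$ is less than 0.185
for $T\le0.55\Delta$. Write
\begin{equation}
w=(1-X)\,{\bf 1}_{\rm aligned}+\tilde w ,
\label{split}
\end{equation}
and call a tetrahedron {\it locked} when the first term is chosen. The
remainder $\tilde w$ equals $X$ on the aligned state and $w_k$ on the
others. When either term is expanded in products of the $s_i$, the
coefficients are non-negative, because those of $\tilde w$ have the form
$(X+\sum_k\pm w_k)/8$. By Griffiths' first inequality~\cite{Griffiths67},
every product of $s_i$ then has a non-negative average, whichever terms are
chosen.

Now fix the choices on all tetrahedra but one, and omit that one's weight.
Let $P_0$ and $P_k$ be the resulting probabilities of its aligned state and
its other states. Each is a signed sum of the same non-negative averages,
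and all the signs in $P_0$ are positive, so $P_k\le P_0$. The conditional
probability of being locked is therefore
\begin{equation}
\frac{(1-X)P_0}{P_0+\sum_kw_kP_k}\ge\frac{1-X}{1+X}>0.687 .
\end{equation}
The locked tetrahedra thus dominate independent site percolation at this
density on the diamond lattice of tetrahedron centers~\cite{Grimmett}. The
diamond lattice modulo one cubic translation is the square lattice, so its
threshold is no larger than that of the square lattice~\cite{Benjamini96},
which is below 0.68~\cite{Wierman95}. A site therefore belongs to the
infinite cluster with a probability $P_\infty>0$. This cluster is unique,
and by Harris' inequality two sites both belong to it with probability at
least $P_\infty^2$~\cite{Grimmett}. Given the choices,
$\langle s_is_j\rangle$ equals 1 for spins joined by locked tetrahedra and
is non-negative otherwise. Hence
\begin{equation}
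\liminf_{N\to\infty}\ \tau_i\tau_j\langle S_iS_j\rangle\ge P_\infty^2
\end{equation}
at every separation. Together with Eq.~(\ref{main}), this gives
\begin{equation}
0.55\,\Delta\le\Tg\le2.89\,\Delta\qquad(\Delta>0,\ \Jl\ge0)
\label{twosided}
\end{equation}
for every pattern. The frozen spins copy the displacements and are as random
as they are, but the state is of the unfrustrated Mattis
type~\cite{Mattis76}.

A real crystal will not have exactly three values of $J$. We therefore add
to each bond an arbitrary residual $\delta J_{ij}$ with
$|\delta J_{ij}|\le\delta$. For $\Delta\le0$ we find that the system remains
paramagnetic whenever
\begin{equation}
\delta\le\frac{T}{2000}\,e^{-2\Gamma/T},\qquad
\Gamma=|\Delta|+2\max(0,-\Jl).
\label{robust}
\end{equation}
For antiferromagnetic bonds and either sign of $\Delta$, we can absorb
$\Delta$ into the residual by shifting $\Jm$. Equation~(\ref{robust}) then
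gives $\Tg\le2000\,(\delta+|\Delta|/2)$. The constant has not been
optimized. What matters is that the bound contains neither the mean exchange
nor the spread.

To derive Eq.~(\ref{robust}), let $t=\min(z,1/z)$, so that
$ct/z=e^{-2\Gamma/T}$. The residual changes each weight by a fraction of at
most $\epsilon=e^{6\delta/T}-1$, and Eq.~(\ref{robust}) implies
$\epsilon\le ct/300z$. If $y\ge t/2$, the unperturbed even and odd slacks
are at least $c$ and $t$. They change by at most $4\epsilon$ and
$4\epsilon z$, so both remain positive.

If $y<t/2$, the odd slack can become negative and the string decomposition
no longer applies directly. We restore it with a weak-graph
transformation~\cite{Wegner73}. The matrix
$G_\theta(S,S')=(1+e^{-\theta/2}SS')/2$ has inverse $G_{-\theta}$. In every
weight, apply $G_\theta$ to spins 1,2 and $G_{-\theta}$ to spins 3,4. Each
ion is inward in one tetrahedron and outward in the other, so the matrices
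cancel and the partition function is unchanged. In the expansion of the
unperturbed $w$, the coefficients of $S_1S_2$ and $S_3S_4$ are $-(m+n)/8$
and $-(m-n)/8$, where $m=2-c-d$ and $n=2(z-y)$. These are multiplied by
$e^{-\theta}$ and $e^{\theta}$, and all other coefficients are unchanged.
The new weights are
\begin{equation}
a'=1-p,\quad c'=c+p,\quad d'=d+p,\quad z'=z-q,\quad y'=y+q,
\end{equation}
where
\begin{equation}
4p=n\sinh\theta-m(\cosh\theta-1),\qquad
4q=m\sinh\theta-n(\cosh\theta-1).
\end{equation}
Since $d\le yz<zt/2\le1/2$, we have $1/2<m\le2$, and also $z<n\le2z$. Choose
$\theta=t/10$. Using $\theta\le\sinh\theta\le1.002\,\theta$ and
$\cosh\theta-1\le0.501\,\theta^2$, we obtain
\begin{equation}
zt/45\le p\le1/19,\qquad t/101\le q\le t/19 .
\end{equation}
The even slack now exceeds $0.89c$, the odd weights are at least $t/101$,
the odd slack is at least $2t/101$, and $d'\ge zt/45$.

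It remains to transform the residual. The original weights are bounded by
$b=1$, $z$ and $zt$ for states with $|\sum_iS_i|=0$, 2 and 4, respectively.
Reversing one spin changes $b$ by a factor of at most $1/t$. The diagonal
elements of $G_{\pm\theta}$ are below 1.026, and the off-diagonal ones are
below $t/38$ in magnitude. Each new weight is therefore in error by at most
$(1.026+1/38)^4\epsilon b<1.25\,\epsilon b$, and the two slacks by at most
$5\epsilon$ and $5\epsilon z$. With $\epsilon\le ct/300z$, all weights and
slacks stay uniformly positive. Finally, a spin $S_i$ becomes the transform
of $S_iw$ divided by the transform of $w$, on one tetrahedron containing
$i$. This is a bounded odd function, so its correlations decay
exponentially, which proves Eq.~(\ref{robust}).

The situation is quite different when the long bond is ferromagnetic, as it
is in both microscopic models. For $\Delta=0$ and $\Jl<0$, the largest $\Tg$
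that a residual of size $\delta$ can produce satisfies
\begin{equation}
1-o(1)\ \le\ \frac{\Tg^{\max}}{|\Jl|}\,\ln\frac{|\Jl|}{\delta}\ \le\ 4+o(1)
\qquad(\delta\to0).
\label{log}
\end{equation}
The upper bound follows from Eq.~(\ref{robust}) and holds for all patterns
and residuals. For the lower bound, take the pattern polarized along [001].
Short and long bonds then alternate along straight chains, and each (001)
layer of tetrahedra is a square grid of crossings between two sets of chains.
Take the chain lengths divisible by four, and let $S^*$ be any configuration
that satisfies all the chain bonds. Put $s_i=S_i^*S_i$, with
$\delta J_{ij}=-\delta S_i^*S_j^*$ on the medium bonds. Relative to the
aligned state, the state with one chain reversed has weight
$e^{-8\delta/T}$, and the remaining six have total weight $X\le6/z$.

We now split $w$ into three terms. The locked term has coefficient
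$\alpha=1-e^{-8\delta/T}-X$. The second, with coefficient $e^{-8\delta/T}$,
only enforces the two chain bonds. The third, which we call {\it broken},
equals $X$ on the aligned state and $w_k$ on the six remaining states. For
$\alpha>0$ all three have non-negative expansions, so again $P_k\le P_0$.
Whatever the other tetrahedra do, a given one is then locked with
probability at least $\alpha/3$ and broken with probability at most $2X$.
It suffices to treat independent choices with these probabilities.

Fix $0<\gamma<1$ and set $T=(1-\gamma)|\Jl|/\ln(|\Jl|/\delta)$. Divide one
layer into $\ell\times\ell$ blocks with
$\ell\simeq(|\Jl|/\delta)^{1+\gamma}$, and assign to each crossing the next
tetrahedron on each of its two chains. As $\delta\to0$ we have
$\ell^2X\to0$, so with probability tending to 1 none of the $3\ell^2$
tetrahedra of a block is broken. We also have $\alpha\ell/\ln\ell\to\infty$,
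which is above the connectivity threshold of a random bipartite
graph~\cite{Bollobas}. The locked crossings thus join all $2\ell$ chain
segments of the block, again with probability tending to 1. Blocks with
both properties occur independently, and adjacent ones are joined by their
common chains. They therefore percolate, $\langle s_is_j\rangle$ does not
decay within the layer, and Eq.~(\ref{log}) follows.

The residual used in this construction is correlated. Independent residuals,
and also Heisenberg spins, can be treated exactly on a tree of
corner-sharing tetrahedra with a free boundary. There a divergence of
$\chi_{\rm SG}$ is the usual Bethe-lattice criterion for a continuous SG
transition~\cite{Thouless86}. Let $\Cs$, $\Cm$ and $\Cl$ be the spin
correlations on the three kinds of bond of an isolated tetrahedron. By
symmetry, the correlation between two spins of the tree is the product of
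these along the path that joins them. A path that leaves a tetrahedron
through an inward ion enters the next through an outward one, and
vice versa. The transfer matrix for squared correlations is therefore
$2\times2$, with diagonal elements $2\overline{\Cm^2}$ and off-diagonal
elements $\overline{\Cs^2}$ and $\overline{\Cl^2}$, where bars average over
the residual. The averaged $\chi_{\rm SG}$ is finite if and only if
\begin{equation}
\lambda=2\,\overline{\Cm^2}
+\Bigl(\overline{\Cs^2}\;\overline{\Cl^2}\Bigr)^{1/2}<1 .
\end{equation}
Let ${\bf A}={\bf S}_1+{\bf S}_2$ and ${\bf B}={\bf S}_3+{\bf S}_4$. Without
a residual, $\langle A^2\rangle=2+2\Cs$, $\langle B^2\rangle=2+2\Cl$ and
$\langle{\bf A}\cdot{\bf B}\rangle=4\Cm$. The Schwarz inequality gives
\begin{equation}
\lambda\le\tfrac12(1+\Cs)(1+\Cl)+|\Cs\Cl| .
\label{schwarz}
\end{equation}
The right side is convex in each variable, and $|\Cs|,|\Cl|<1$ for $T>0$.
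It is thus below 1 if either $\Cs$ or $\Cl$ is non-positive, or if both are
below $1/3$.

Consider first Ising spins with $\Delta=0$ and $\Jl<0<\Jm$. Let the
residuals be independent, with mean zero, variance $\sigma^2$ and a bounded
distribution of fixed shape. At $\sigma=0$ we have $\Cs<0$, so $\lambda<1$
at every $T>0$, and for small $\sigma$ an instability can occur only at low
$T$. There the two states of weight $z$ dominate. Table~\ref{weights} gives
$\Cs^2\simeq1-2/z$ and $\Cl^2\simeq1-4/z$, while
$\langle S_1S_3\rangle\simeq
-(\delta J_{13}+\delta J_{14}-\delta J_{23}-\delta J_{24})/T+O(1/z)$. To
leading order in $1/z$ and $\sigma/T$,
\begin{equation}
\lambda-1\simeq8\sigma^2/T^2-3e^{-2|\Jl|/T}.
\label{treelog}
\end{equation}
The instability occurs at $T\simeq|\Jl|/\ln(|\Jl|/\sigma)$ as $\sigma\to0$,
which is the same law as in Eq.~(\ref{log}).

Next consider classical Heisenberg spins of unit length, with $\Js,\Jm>0$
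and no residual. We find that $\chi_{\rm SG}$ on the tree diverges at some
$T>0$ if and only if
\begin{equation}
\Js\Jl<\Jm^2\quad\text{and}\quad\Js<\sqrt2\,\Jm .
\label{heis}
\end{equation}
Up to a constant the energy is
$\frac12\Js A^2+\frac12\Jl B^2+\Jm{\bf A}\cdot{\bf B}$, and the measure is
$d^3A\,d^3B/AB$ with $A,B\le2$. If Eq.~(\ref{heis}) holds, this quadratic
form takes negative values. Since $\Js\ge\Jl$, its minimum has $B=2$ and
${\bf A}=-\kappa{\bf B}$, with $\kappa=\min(1,\Jm/\Js)$. As $T\to0$ we then
have $\Cl\to1$, $\Cs\to2\kappa^2-1$ and $\Cm\to-\kappa$, so
$\lambda\to4\kappa^2-1>1$. If instead $\Js\Jl\ge\Jm^2$, the form is
non-negative. The density of $\varrho=\max(A,B)$ is then $\varrho^3$ times a
non-increasing function, so $\langle\varrho^2\rangle\le8/3$. This gives
$\Cs,\Cl<1/3$, and $\lambda<1$ by Eq.~(\ref{schwarz}).

The remaining case is $\Js\ge\sqrt2\Jm$, where we may suppose $\Cs>0$. At
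fixed ${\bf B}$, the length $A$ has density proportional to
$e^{-KA^2/2}\sinh hA$ on $[0,2]$, with $K=\Js/T$ and
$h=\Jm B/T\le\sqrt2K$. Let $Q=\langle A^2\rangle$. The mean component of
${\bf A}$ opposite to ${\bf B}$ is $M=\langle A{\cal L}(hA)\rangle$, where
${\cal L}(x)=\coth x-1/x$. Both $Q$ and $M$ increase with $h$, so we
evaluate them at $h=\sqrt2K$. Then $|\Cm|\le M/2$ and $\Cs\le Q/2-1$, and
$\lambda<1$ follows if $M^2+Q<4$.

For $K\ge1.8$ we remove the cutoff $A\le2$, which increases both $M$ and
$Q$. The Gaussian integrals give $M=\sqrt2-\nu/(\sqrt2K)$ and
$Q=2/K+\sqrt2M$, where
$\nu=1-2\sqrt{K/\pi}\,e^{-K}/{\rm erf}\sqrt K$ lies between 0.73 and 1.
Hence
\begin{equation}
M^2+Q\le4-\frac1K\left(3\nu-2-\frac{\nu^2}{2K}\right)<4 .
\end{equation}
For $K\le1.8$, the logarithmic slope of the density of $A^2$ on $[0,4]$ is
at most $h^2/6-K/2\le0.18$. Comparison with an exponential density gives
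$Q\le2+2{\cal L}(0.36)\le2.24$. Also $M^2\le Q\,{\cal L}(2h)^2\le0.65\,Q$,
so $M^2+Q<3.7$. This completes the proof of Eq.~(\ref{heis}).

These results have direct consequences for \YMO{}, which are summarized in
Table~\ref{models}. Displacements $\pm u$ along the local
$\langle111\rangle$ axes are perpendicular to the Y-Mo pairs, as the XAFS
data suggest. They give Mo-Mo distances $R_{\rm s,l}=R_0\mp\sqrt{8/3}\,u$
and $R_{\rm m}=(R_0^2+4u^2/3)^{1/2}$. Since $R_{\rm m}>R_0$, every
decreasing convex function $J(R)$ has $\Delta\le0$. This includes the
$J\propto1/R$ law of Ref.~\cite{Booth00}, for which the measured variance
corresponds to $u=0.17$~\AA. The exact Ising $\Tg$ is then zero, and it
would remain zero if the disorder were made five times larger. The SJ
exchange is linear in the bond angle, so $\Delta=0$. Their spins therefore
cannot freeze at any temperature for any bounded distortion amplitude, even
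at the two transitions found in their simulations. With three-valued Ising
couplings, the observed $\Tg$ would require a concave law with
$\Delta\ge7.8$~K. For Heisenberg spins on the tree, neither a decreasing
power law nor the MHY couplings satisfy Eq.~(\ref{heis}). On the other hand,
Eqs.~(\ref{log}) and (\ref{treelog}) support the suggestion of SJ that
their model is very sensitive to further disorder, and they give the size of
the effect for a fixed pattern.

It is important to keep the limits of these results in mind. They concern
equilibrium spin correlations, and do not exclude slow dynamics or
transitions in quantities that are even under spin reversal. They assume that
the two-in/two-out rule holds on every tetrahedron, so they do not
contradict the simulations of MHY, in which it can be violated. The frozen
states that we have constructed on the pyrochlore lattice are of the Mattis
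type, and we have not proved that independent residuals give a frustrated SG
there. The Heisenberg criterion is exact only on the tree, and it tests
only for a continuous transition out of the isotropic paramagnet.
Measurements of the variation in Mo-O-Mo angle within each class of bond,
and of the density of tetrahedra that break the rule, would be particularly
useful.

In summary, we have replaced the mean-field estimate of freezing by Mo
pair-distance disorder with exact results for Ising spins that hold for
every two-in/two-out pattern. For antiferromagnetic bonds the pattern
freezes the spins if and only if $2\Jm>\Js+\Jl$, and $\Tg$ is then
proportional to the excess. The Ising models proposed for \YMO{} do not meet
this condition, so within them the observed displacements cannot by
themselves cause the SG transition. When the long bond is ferromagnetic,
however, they can raise the $\Tg$ due to a much weaker disorder to within a
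logarithm of the exchange itself.

\begin{table}[p]
\caption{Boltzmann weights of one tetrahedron, normalized to $a=1$. States
are counted up to overall reversal. Note that $y\le z$, $d\le c$ and
$d\le yz$.}
\label{weights}
\begin{ruledtabular}
\begin{tabular}{llcl}
class & spins & states & weight\\
\hline
even & $S_1=-S_2,\ S_3=-S_4$ & 2 & $a=1$\\
even & $S_1=S_2=-S_3=-S_4$   & 1 & $c=e^{2\Delta/T}$\\
even & $S_1=S_2=S_3=S_4$     & 1 & $d=e^{-2(\Js+\Jl+2\Jm)/T}$\\
odd  & $S_1=-S_2,\ S_3=S_4$  & 2 & $z=e^{-2\Jl/T}$\\
odd  & $S_1=S_2,\ S_3=-S_4$  & 2 & $y=e^{-2\Js/T}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{Results for exchange laws proposed for \YMO{}, with a perfect
two-in/two-out pattern and no residual disorder. The Ising column refers to
the pyrochlore lattice. The Heisenberg column refers to the tree and holds
at every $T>0$.}
\label{models}
\begin{ruledtabular}
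\begin{tabular}{lcccc}
exchange law & $\Js:\Jm:\Jl$ & $\Delta/\Jm$ & Ising $\Tg$ &
Heisenberg $\chi_{\rm SG}$\\
\hline
$1/R$~\cite{Booth00} & $1.085:1:0.930$ & $-0.015$ & 0 & finite\\
SJ~\cite{Smerald19}  & $\approx5:1:-3$ & 0 & 0 & finite\\
MHY~\cite{MHY20}     & $4:1:-2$        & 0 & 0 & finite\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
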